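\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Rem}[Thm]{Remark}

\newcommand{\R}{\mathbb{R}}

\begin{document}

\title{A short construction of complete Delaunay-type solutions for the spinorial Yamabe equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Maalaoui, Sire and Xu on solutions of the critical Dirac equation on $S^m$ which are singular at two antipodal points or along a great circle and define complete metrics. An explicit Euclidean formula reduces the equation to a planar system. For the circle, three brief lemmas in polar coordinates then give the full nodal classification of the symmetric solutions and determine exactly which of them have a complete metric.
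\end{abstract}

\tableofcontents

\section{Introduction and statement of the main result}

The singular Yamabe problem asks for complete conformal metrics of constant scalar curvature on the complement of a closed set $\Sigma\subset S^m$. For positive curvature, Schoen \cite{Schoen} solved it when $\Sigma$ is a finite set of at least two points, and Mazzeo and Pacard \cite{MP1,MP2} treated points and submanifolds by gluing. When $\Sigma$ consists of two points the problem becomes an ODE, whose periodic orbits are the Delaunay solutions.

The Dirac operator is conformally covariant as well, and the corresponding question is to find spinors with
\begin{equation}\label{SY}
D_{g_{S^m}}\psi=|\psi|^{\frac2{m-1}}\psi\quad\text{on } S^m\setminus\Sigma
\end{equation}
for which the metric $g_\psi=|\psi|^{4/(m-1)}g_{S^m}$ is complete. For two points, Borrelli and Frank \cite{BF} wrote down one singular solution and predicted a periodic family. The following theorem is the main result of Maalaoui, Sire and Xu \cite[Theorem 1.1]{MSX}. (All numbering and comparisons refer to the arXiv version of that paper.) Our purpose is to give it a simpler proof.

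\begin{Thm}\label{main}
Suppose that $\Sigma$ consists of two antipodal points and $m\geq2$, or that $\Sigma$ is an equatorial circle and $m\geq3$. Then Eq.~\eqref{SY} has a family $\{\psi_\mu\}$ of smooth, nowhere vanishing solutions whose metrics $g_{\psi_\mu}$ are complete and pairwise distinct. The parameter $\mu$ runs through
\begin{itemize}
\item[$(1)$] the set $[-\frac{(m-1)^m}{2^{m+1}m},+\infty)\setminus\{0\}$, in the case of two points;
\item[$(2)$] an unbounded set $\mathcal O=\bigcup_{k\geq0}\mathcal O_k$, where the $\mathcal O_k\subset(0,+\infty)$ are nonempty, bounded, open and pairwise disjoint, in the case of a circle.
\end{itemize}
\end{Thm}

The metrics and their parameters will be those of \cite{MSX}. They come from the system
\begin{equation}\label{ODE}
\left\{
\begin{aligned}
u'&=-au+qv,\\
v'&=av-qu,
\end{aligned}
\right.
\qquad\text{where}\quad \rho=u^2+v^2,\quad q=\Big(\frac{\rho}{\kappa(t)}\Big)^{\frac1{m-1}},
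\end{equation}
and
\[
a=\tfrac{m-1}2,\ \ \kappa=1\quad\text{for two points},\qquad
a=\tfrac{m-2}2,\ \ \kappa=\cosh t\quad\text{for a circle}.
\]
It has the Hamiltonian form $u'=\partial_vH$, $v'=-\partial_uH$, with
\begin{equation}\label{H}
H=-auv+\frac{m-1}{2m}\,q\rho .
\end{equation}
The function $q$ turns out to be the conformal factor: the length element of $g_\psi$ in the $t$-direction is $q\,dt$.

For two points, the parameter is the value of $H$. For a circle, it is the initial datum $u(0)=v(0)=\mu>0$. Among those $\mu$ for which $v$ changes sign exactly $k\geq 0$ times on $(0,+\infty)$, let $A_k$ collect the ones with $\lim_{|t|\to\infty}H<0$, and $I_k$ the ones with $H>0$ on $\R$. We shall take $\mathcal O_k=A_k$.

\begin{Thm}\label{shooting}
In the case of a circle, the solutions are defined on $\R$, and the sets $A_k$, $I_k$ $(k\geq0)$ form a partition of $(0,+\infty)$. Furthermore:
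\begin{itemize}
\item[$(1)$] every $A_k$ is nonempty, bounded and open;
\item[$(2)$] $\mu_k=\sup A_k$ and $\nu_k=\sup I_k$ belong to $I_k$, they satisfy $\mu_k\leq\nu_k<\mu_{k+1}$ and $\mu_k\to+\infty$, and $A_{k+1}$ contains an interval $(\nu_k,\nu_k+\varepsilon_k)$ with $\varepsilon_k>0$;
\item[$(3)$] for $\mu\in I_k$ we have $\int_0^\infty q\,dt<\infty$, and $e^{(m-2)|t|}\rho$ has a finite positive limit as $|t|\to\infty$;
\item[$(4)$] for $\mu\in A_k$ we have $\int_0^\infty q\,dt=\infty$, and $\rho\to+\infty$ with $\rho=O(\cosh t)$ as $|t|\to\infty$.
\end{itemize}
\end{Thm}

This contains \cite[Theorem 1.5]{MSX}. The assertions about $\int q\,dt$ are additional, and they are what decides completeness. The bounds on $\rho$ in $(4)$, which are the ones stated in \cite{MSX}, would not by themselves imply it.

Several ingredients come from earlier work. System \eqref{ODE} is taken from \cite{MSX}, as is the Clifford form of the radial ansatz of Soler and Wakano \cite{Soler,Wakano}. Shooting by means of the sets $A_k$, $I_k$ and a statement like Lemma \ref{local} is the scheme of Balabane, Dolbeault and Ounaies \cite{BDO}; see also \cite{MTW}. It was applied to Dirac equations in \cite{LT,Borrelli,MSX}. The polar angle is the classical Pr\"ufer variable, and Le Treust \cite{LT} already bounds its speed from below where the energy is nonnegative.

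The simplification lies in the estimates. For a circle, the conformal factor obeys
\[
|(\ln q)'|\leq1
\]
along every solution. If $q$ is not small at some late time, it has therefore not been small for a whole unit of time, and this dissipates more energy than the solution had at the start. This observation replaces the phase-plane analysis of \cite[Lemma 4.17]{MSX}. The same inequality bounds the sets $A_k$ in one line, in place of a rescaling limit. Together with a direct integration of the angle equation, it also removes the separate arguments which exclude unbounded or infinitely oscillating solutions of positive energy. On the geometric side, a single formula in $\R^m$ replaces the spinor bundles of product manifolds and the distinction between even and odd $m$. The only geometric result we quote is the conformal covariance of the Dirac operator.

Section \ref{sec:prelim} fixes the conventions, and Section \ref{sec:setup} turns solutions of \eqref{ODE} into spinors. Both theorems are proved in Section \ref{sec:ODE}.

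\section{Geometric preliminaries}\label{sec:prelim}

\subsection{Conformal covariance}

\begin{Prop}[\cite{Hitchin,Hijazi}]
Let $g=\lambda^2g_0$ be conformal metrics on a spin manifold of dimension $m$. There is a fiberwise isometric isomorphism $F$ between their spinor bundles with
\[
D_gF\big(\lambda^{-\frac{m-1}2}\psi\big)=F\big(\lambda^{-\frac{m+1}2}D_{g_0}\psi\big).
\]
\end{Prop}

Hence $\psi\mapsto F(\lambda^{-(m-1)/2}\psi)$ preserves both the equation $D\psi=|\psi|^{2/(m-1)}\psi$ and the associated metric. We project stereographically from a point of $\Sigma$. Put $n=m$ for two points and $n=m-1$ for a circle, so that $2a=n-1$ in either case. For $x\in\R^m$ let
\[
y=x_1e_1+\dots+x_ne_n,\qquad r=|y|,\qquad \omega=y/r .
\]
The task is now to solve the Euclidean equation
\begin{equation}\label{SYE}
D\psi=|\psi|^{\frac2{m-1}}\psi\quad\text{on }\Omega=\{x\in\R^m:\ r>0\}
\end{equation}
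with $g_\psi=|\psi|^{4/(m-1)}g_{\R^m}$ complete.

\subsection{A pair of Euclidean spinors}

Spinors on $\Omega$ are functions with values in a fixed Hermitian vector space. Vectors $X\in\R^m$ act on this space by Clifford multiplication, written as juxtaposition. The action is skew-Hermitian and $X^2=-|X|^2$, so orthogonal vectors anticommute. The Dirac operator is $D=\sum_je_j\partial_j$, and $D(f\psi)=(\nabla f)\psi+fD\psi$ for a function $f$.

Fix a constant unit spinor $\gamma_0$ and set
\[
\Phi=r^{-a}\gamma_0,\qquad \Psi=-r^{-a}\omega\gamma_0 .
\]
From $\nabla r=\omega$, $\omega^2=-1$ and $\sum_je_j\partial_j\omega=-(n-1)/r=-2a/r$ we get
\begin{equation}\label{pair}
\omega\Phi=-\Psi,\qquad \omega\Psi=\Phi,\qquad rD\Phi=a\Psi,\qquad rD\Psi=a\Phi .
\end{equation}
Also, for real $u$ and $v$,
\begin{equation}\label{norm}
|v\Phi+u\Psi|^2=r^{-2a}(u^2+v^2).
\end{equation}

\section{Set up of the two problems}\label{sec:setup}

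In each case we choose a coordinate $t:\Omega\to\R$ and prove the following.

\begin{Prop}\label{reduction}
Every solution $(u,v):\R\to\R^2\setminus\{0\}$ of \eqref{ODE} gives a smooth solution $\psi$ of \eqref{SYE} with $|\psi|^{2/(m-1)}=q(t)/r$. The metric $g_\psi$ is complete if and only if $\int_0^\infty q\,dt=\int_{-\infty}^0q\,dt=\infty$.
\end{Prop}

\subsection{Two antipodal points}

Let $t=\ln r$ and $\psi=v(t)\Phi+u(t)\Psi$. Since $r\nabla t=\omega$, \eqref{pair} and \eqref{ODE} give
\begin{equation}\label{compute}
rD\psi=\omega(v'\Phi+u'\Psi)+a(v\Psi+u\Phi)=(u'+au)\Phi+(av-v')\Psi=q\psi .
\end{equation}
By \eqref{norm}, $|\psi|^2=(q/r)^{m-1}$. Thus \eqref{SYE} holds, and
\[
g_\psi=q(t)^2\big(dt^2+g_{S^{m-1}}\big)\quad\text{on }\R\times S^{m-1}.
\]
If both integrals diverge, $t$ is bounded along any curve of finite length. Such a curve then stays in a compact set, which proves completeness. If one of them converges, a $t$-ray leaves every compact set and has finite length.

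\subsection{An equatorial circle}

Write $z=x_m=R\cos\beta$ and $r=R\sin\beta$, with $R=|x|$ and $0<\beta<\pi$. Let $t=\ln\tan(\beta/2)$, so that $dt=d\beta/\sin\beta$ and $\cosh t=R/r$. The endomorphism $J=e_m\omega$ is skew-Hermitian, and
\[
J^2=-1,\qquad \omega J=-J\omega=e_m,\qquad e_mJ=-\omega .
\]
Define real functions $f,h$ by $f+ih=(z-ir)^{-1/2}=R^{-1/2}e^{i\beta/2}$, and put
\[
\psi=W\big(v(t)\Phi+u(t)\Psi\big),\qquad W=f+hJ=R^{-1/2}e^{\beta J/2}.
\]
Here $W$ is the usual factor by which a spinor changes on passing to logarithmic polar coordinates in a plane.

The Cauchy--Riemann equations for $f+ih$ say that
\[
\nabla f+(\nabla h)J=(f_r-h_z)\,\omega+(f_z+h_r)\,e_m=0 .
\]
On spinors independent of $z$, the operator $D$ anticommutes with $e_m$. Since $J\Phi=-e_m\Psi$ and $J\Psi=e_m\Phi$, it follows from \eqref{pair} that $rD(J\Phi)=aJ\Psi$ and $rD(J\Psi)=aJ\Phi$. By the product rule, therefore,
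\[
rD(W\Phi)=aW\Psi,\qquad rD(W\Psi)=aW\Phi .
\]
Moreover $r\nabla t=\cos\beta\,\omega-\sin\beta\,e_m=e^{\beta J}\omega$, and so $(r\nabla t)W=W\omega$. The computation \eqref{compute} can now be repeated with $W$ in front of its two middle expressions, and gives $rD\psi=q\psi$. By \eqref{norm}, $|\psi|^2=R^{-1}r^{2-m}\rho=(q/r)^{m-1}$. Thus \eqref{SYE} holds, and with $\tau=\ln R$,
\[
g_\psi=q(t)^2\big(dt^2+\cosh^2t\,d\tau^2+g_{S^{m-2}}\big)\quad\text{on }\R^2\times S^{m-2}.
\]
If both integrals diverge, $t$ is again bounded along any curve of finite length. Then $q$ has a positive lower bound on the curve, so $\tau$ is bounded too, and the metric is complete. The converse follows as before. This proves Proposition \ref{reduction}.\qed

\section{Analysis of the ODE systems}\label{sec:ODE}

Write $u=\sqrt\rho\,\sin\theta$ and $v=\sqrt\rho\,\cos\theta$. System \eqref{ODE} becomes
\begin{equation}\label{polar}
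\theta'=q-a\sin2\theta,\qquad (\ln\rho)'=2a\cos2\theta .
\end{equation}
From \eqref{H}, and because $H'=\partial_tH$ along a solution, we obtain
\begin{equation}\label{energy}
H=\frac\rho2\Big(\theta'-\frac qm\Big),\qquad H'=-\frac{\kappa'}{2m}\,q^m .
\end{equation}

We always start from $u(0)=v(0)>0$, with $\theta(0)=\pi/4$. The system is smooth away from the origin, and $|(\ln\rho)'|\leq2a$. Hence the solution exists on $\R$, never vanishes, and depends continuously on its initial value, uniformly on compact intervals. By uniqueness $u(-t)=v(t)$. So $\rho$, $q$ and $H$ are even, and it is enough to study $t\geq0$.

\subsection{The nondissipative case: Energy levels}

\begin{proof}[Proof of Theorem \ref{main} for two points]
Here $H$ is conserved. On the diagonal $u=v$ it equals
\[
P(q)=\frac12q^{m-1}\Big(\frac{m-1}mq-a\Big),\qquad\text{with}\quad P'(q)=\frac{m-1}2q^{m-2}(q-a).
\]
Thus $P$ maps $[a,+\infty)$ bijectively onto $[P(a),+\infty)$, and $P(a)=-\frac{a^m}{2m}=-\frac{(m-1)^m}{2^{m+1}m}$. Given $\mu\neq0$ in this range, start at the diagonal point with $q(0)\geq a$ and $P(q(0))=\mu$. The level set $\{H=\mu\}$ misses the origin, and it is compact because $H\to+\infty$ as $\rho\to+\infty$. So $q$ has a positive lower bound, and Proposition \ref{reduction} gives a complete metric. Different $\mu$ give different values $q(0)$, hence different metrics.
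\end{proof}

\begin{Rem}
By \eqref{polar}, the only nonzero equilibria are the two points with $u=v$ and $q=a$, which lie at the level $P(a)$. Every other nonzero level is a compact regular curve without equilibria, so the solutions above are periodic. The description of their periods in \cite[Theorem 1.3]{MSX} is a separate question, which plays no role in Theorem \ref{main} and is not treated here.
\end{Rem}

\subsection{The dissipative case: Shooting with the angle}

Now $\kappa=\cosh t$, $2a=m-2\geq1$ and $q(0)=(2\mu^2)^{1/(m-1)}$. By \eqref{energy}, $H$ is strictly decreasing on $[0,+\infty)$. By \eqref{polar},
\begin{equation}\label{lip}
|(\ln q)'|=\frac{|(m-2)\cos2\theta-\tanh t|}{m-1}\leq1 .
\end{equation}

\begin{Lem}\label{small}
If $s>1$ and $H(s)\geq0$, then $q(s)^m\sinh(s-1)\leq2me^mH(0)$.
\end{Lem}

\begin{proof}
By \eqref{lip}, $q\geq q(s)/e$ on $[s-1,s]$. Therefore
\[
H(0)\geq H(s-1)-H(s)=\frac1{2m}\int_{s-1}^sq^m\sinh t\,dt\geq\frac{q(s)^m}{2me^m}\sinh(s-1).\qedhere
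\]
\end{proof}

The next lemma identifies the incomplete metrics. Its asymptotic part is of the type covered by Levinson's theorem \cite{Levinson}, but we prove it directly.

\begin{Lem}\label{dichotomy}
We have $H>0$ on $[0,+\infty)$ if and only if $\int_0^\infty q\,dt<\infty$. In that case $e^{2at}\rho$ has a finite positive limit, and $\theta$ increases strictly to $k\pi+\frac\pi2$ for some integer $k\geq0$.
\end{Lem}

\begin{proof}
If $H>0$, then $q$ decays exponentially by Lemma \ref{small}.

Conversely, let $q$ be integrable. By \eqref{polar}, the bounded function $c=\cos2\theta$ satisfies
\[
c'=2a(1-c^2)-2q\sin2\theta .
\]
Integrating, we see that the nonnegative function $1-c^2$ is integrable, and hence so is $c'$. Thus $c$ has a limit $c_\infty=\pm1$. For large $t$ we have $|c-c_\infty|\leq1-c^2$, so $c-c_\infty$ is integrable. By \eqref{polar}, $\ln\rho-2ac_\infty t$ therefore has a finite limit.

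If $c_\infty=1$, then $q^{m-1}=\rho/\cosh t$ has a positive lower bound, because $2a\geq1$. This contradicts the integrability of $q$. So $c_\infty=-1$ and $e^{2at}\rho$ has a finite positive limit. In particular $\rho\to0$ and $H\to0$. Since $H$ is strictly decreasing, it is positive. Finally, $\theta'>0$ by \eqref{energy}, and $\cos2\theta\to-1$ gives the limit of $\theta$.
\end{proof}

We can now read off the sets $A_k$ and $I_k$ from the angle. Let $Q_k=(k\pi,k\pi+\frac\pi2)$. If $H$ does not stay positive, it is negative on a half-line $[T,+\infty)$. There $uv>0$ by \eqref{H}, so $\theta$ remains in a single $Q_k$. If $H$ stays positive, $\theta$ also ends up in a single $Q_k$, by Lemma \ref{dichotomy}. At any multiple of $\pi/2$ we have $\theta'=q>0$, so such a level is met at most once and is crossed upwards. In both cases, then, $k\geq0$ and $v$ changes sign exactly $k$ times on $(0,+\infty)$. Consequently
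\begin{equation}\label{sets}
\begin{aligned}
A_k&=\{\mu>0:\ H(T)<0\text{ and }\theta(T)\in Q_k\text{ for some }T\geq0\},\\
I_k&=\{\mu>0:\ H>0\text{ on }[0,+\infty)\text{ and }\theta\nearrow k\pi+\tfrac\pi2\}.
\end{aligned}
\end{equation}
These sets partition $(0,+\infty)$, and each $A_k$ is open by continuous dependence.

\begin{Lem}\label{local}
Every $\mu\in I_k$ has a neighborhood contained in $A_k\cup I_k\cup A_{k+1}$.
\end{Lem}

\begin{proof}
Choose $T>1$ so large that
\[
\theta(T)\in Q_k\qquad\text{and}\qquad 2me^mH(0)<a^m\sinh(T-1).
\]
Both conditions persist for initial data $\tilde\mu$ near $\mu$. Consider the solution with such a datum. It has $\theta>k\pi$ on $[T,+\infty)$. If $\theta$ stays below $(k+1)\pi+\frac\pi4$, then \eqref{sets} leaves only the possibilities $A_k$, $I_k$ and $A_{k+1}$.

Otherwise $\theta(s)=(k+1)\pi+\frac\pi4$ for some $s>T$. If $H(s)\geq0$, Lemma \ref{small} would give $\theta'(s)=q(s)-a<0$, whereas \eqref{energy} would give $\theta'(s)>0$. Hence $H(s)<0$ and $\tilde\mu\in A_{k+1}$.
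\end{proof}

\begin{proof}[Proof of Theorem \ref{shooting}]
Global existence, the partition, the openness of $A_k$ and assertion $(3)$ have been proved above.

For $(4)$, let $\mu\in A_k$ and $H(T)<0$. By Lemma \ref{dichotomy}, $\int_0^\infty q\,dt=\infty$. For $t\geq T$, \eqref{H} and $2uv\leq\rho$ give $q<\frac{ma}{m-1}$ and $\rho\geq-2H/a\geq-2H(T)/a>0$. The first inequality means $\rho=O(\cosh t)$. By the second, the integral of $H'=-\frac1{2m}q\rho\tanh t$ diverges. So $H\to-\infty$, and $\rho\geq-2H/a\to+\infty$.

It remains to prove $(1)$ and $(2)$. Since $H(0)=\mu^2\big(\frac{m-1}mq(0)-a\big)$, all small $\mu$ lie in $A_0$. The set
\[
M_k=\bigcup_{j\leq k}(A_j\cup I_j)=\big\{\mu>0:\ \theta(t)\leq k\pi+\tfrac\pi2\text{ for all }t\geq0\big\}
\]
is thus nonempty, and it is closed in $(0,+\infty)$ by continuous dependence. It is bounded, because \eqref{polar} and \eqref{lip} give
\[
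\theta(1)\geq\frac\pi4+\frac{q(0)}e-a\longrightarrow+\infty\quad\text{as }\mu\to+\infty .
\]
Its maximum cannot lie in one of the open sets $A_j\subset M_k$, so it lies in some $I_j$ with $j\leq k$. By Lemma \ref{local}, the points just to its right belong to $(A_j\cup I_j\cup A_{j+1})\setminus M_k$. This forces $j=k$ and puts those points in $A_{k+1}$. Hence $\nu_k=\max M_k\in I_k$, every $A_k$ is nonempty and bounded, and $\mu_k\leq\nu_k<\mu_{k+1}$.

The number $\mu_k=\sup A_k$ belongs to $M_k$, but to none of the disjoint open sets $A_j$. For $k\geq1$ it is not in $M_{k-1}$ either, since $\mu_k>\nu_{k-1}$. So $\mu_k\in I_k$. Finally, by openness and Lemma \ref{local}, each point of $(0,+\infty)$ has a neighborhood meeting at most two of the $A_j$. The increasing sequence $\mu_k$ can therefore have no finite limit.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} for a circle]
Take $\mathcal O_k=A_k$. These sets have the required properties by Theorem \ref{shooting}\,$(1)$ and $(2)$. For $\mu\in\mathcal O$ the function $q$ is even and $\int_0^\infty q\,dt=\infty$, so Proposition \ref{reduction} gives a solution with complete metric. The metrics are pairwise distinct because $q(0)=(2\mu^2)^{1/(m-1)}$.
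\end{proof}

\end{document}
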